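# The noisy voter model need not exhibit cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the noisy voter model on a finite graph, each vertex repeatedly copies a random neighbour or, with probability $p$, tosses a fair coin. For fixed $p$, Cox, Peres and Steif proved total variation cut-off on graphs whose degrees are comparable. We show that cut-off fails on general graphs. For every sufficiently small fixed $p$ we construct connected simple graphs on $n$ vertices on which the distance to equilibrium stays away from both 0 and 1 for a time of order $\log n$, which is the order of the mixing time. We also show that any such example must have polynomially unequal degrees: when the ratio of the extreme degrees is $n^{o(1)}$, there is cut-off from every initial state.

## 1. Introduction

### 1.1. Background

The noisy voter model [4, 7] describes opinions that spread by imitation and are occasionally re-randomised. Pymar and Rivera [11] studied the density of an opinion at equilibrium on general finite graphs. We study how that equilibrium is approached. In particular, we ask whether the approach is always abrupt, that is, whether there is always *cut-off*.

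For fixed noise $p$, the model mixes in time $O(\log n)$ on every $n$-vertex graph [12]. Cox, Peres and Steif [3] proved the general upper bound $(2p)^{-1}\log n+O(1)$, and cut-off at this time when the degrees are comparable. They also showed, using the star, that vertices of high degree can change the mixing time. Caddeo and Lubetzky [1] proved cut-off from every initial state on bounded-degree graphs satisfying a subexponential growth condition. They asked about faster growth, the size of the window, and graphs with unbounded degree ratio. To our knowledge it has remained open whether cut-off holds on all graphs.

There are good reasons to expect that it does. The model is monotone, its flip rates are linear and bounded above and below, and its spectral gap equals $p$ on every graph. Peres' product condition [8, Chapter 18] therefore predicts cut-off as soon as the mixing time diverges. This prediction is correct on every network for a close relative of the model, reversible exclusion with reservoirs [14]. It is also correct for the Ising model at high temperature on every bounded-degree graph [9].

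We show that the prediction is false for the noisy voter model. The usual way to destroy cut-off, due to Pak (see [8, Chapter 18]), is to add a rare transition that resets the whole system. The noisy voter model has no such transition. In our example the rare event is instead a loss of information. The current configuration records the past of certain high-degree vertices almost perfectly, and once in a time of order $\log n$ this record acquires a gap.

Section 2 constructs the graphs, and Section 3 computes what each part of them records. Sections 4 and 5 bound the distance to equilibrium from below and from above. Section 6 treats graphs with small degree ratio. Two analytic tools are stated in the Appendix.

### 1.2. Formal description of the model and object of interest

Let $P$ be an irreducible transition matrix on a set $V$ of $n$ vertices, with stationary distribution $\pi$. On a graph, $P$ is the simple random walk. Let $p\in(0,1)$ and $q=1-p$. We use opinions $\pm1$ and continuous time. In $\mathrm{NVM}(V,P,p)$ each vertex $x$ is updated at rate 1. With probability $p$ it takes a uniform opinion, and otherwise it copies a vertex drawn from $P(x,\cdot)$.

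Write $Q_t$ for the semigroup, $\Gamma$ for the stationary distribution and $\|\cdot\|$ for total variation distance. Set
$$d_\xi(t)=\|Q_t(\xi,\cdot)-\Gamma\|,\qquad d(t)=\max_\xi d_\xi(t),\qquad t_\xi(\varepsilon)=\inf\{t\ge0:d_\xi(t)\le\varepsilon\}.$$
A sequence of models has *cut-off from* $\xi$ if $t_\xi(\varepsilon)/t_\xi(1-\varepsilon)\to1$ for all $\varepsilon\in(0,1/2)$. Worst-case cut-off is defined in the same way from $d$.

Tracing an opinion back in time gives the *dual walk*, which jumps according to $P$ at rate $q$ and is killed at rate $p$. In the *basic coupling*, two copies use the same update times, choices and coins. Hence
$$\mathbb P(\xi_t(x)\ne\xi'_t(x))\le e^{-pt}.\tag{1}$$
It follows that all non-zero eigenvalues of the generator have real part at most $-p$. The density $\sum_x\pi(x)\xi(x)$ is an eigenfunction with eigenvalue $-p$.

### 1.3. Results

Let $\mathbf 1$ be the configuration in which all opinions are $+1$.

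**Theorem 1** (Failure of cut-off). *There is $p_0>0$ with the following property. For each $p\in(0,p_0]$ there are constants $0<a<b$ and $\varepsilon>0$, and a sequence of connected simple graphs with $n\to\infty$ vertices, such that*
$$\tfrac13\le d_{\mathbf 1}(t)\le d(t)\le1-\varepsilon\qquad\text{for all }t\in[a\log n,\,b\log n].$$
*In particular, there is neither worst-case cut-off nor cut-off from consensus.*

Our graphs have polynomially unequal degrees, and the next result shows that this is necessary. Let $M=\max\pi/\min\pi$. On a graph, $M$ is the ratio of the extreme degrees.

**Theorem 2** (Conditions for cut-off). *For every $\mathrm{NVM}(V,P,p)$, every initial state $\xi$ and every $\varepsilon\in(0,1/2)$,*
$$t_\xi(\varepsilon)-t_\xi(1-\varepsilon)\le\frac1p\log\frac{4M}{p\varepsilon^3},\qquad t_\xi(1-\varepsilon)\ge\frac14\log\frac{\varepsilon pn}{8M}.$$
*Thus, if $p$ is fixed and $M=n^{o(1)}$, there is cut-off from every initial state and in the worst case.*

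We do not know whether Theorem 1 holds for every $p<1$.

The idea behind Theorem 1 is as follows. A large clique remembers the initial state through its density. It is weakly influenced by some high-degree vertices, the *sources*, whose randomness would ordinarily hide this memory. However, correlations elsewhere in the graph record bilinear functionals of the sources and of other high-degree vertices, the *clocks*. From these an observer can usually recover the flip times of the sources, and subtract their influence.

Now suppose that a source flips six times while no clock flips. Then only five functionals of these six times are visible, and the remaining degree of freedom hides the memory. We tune the numbers of sources and clocks so that this happens at a rate of order $1/\log n$.

**Remark 3** (Discrete time). The discrete-time chain of [11] holds with probability at least $p/2$ at each step. For uniformly lazy chains with diverging mixing times, cut-off is equivalent to cut-off of the continuous-time version [2]. So cut-off fails in discrete time too.

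**Notation.** In Sections 2–5 we fix $p\le10^{-3}$, and limits are taken as an integer $L$ tends to infinity. Constants may depend on $p$, but not on $L$ or on initial states. An *absolute* constant does not depend on $p$ either. We write w.h.p. for "with probability $1-o(1)$", and $\hat g(\lambda)=\int_0^\infty e^{-\lambda r}g(r)\,dr$.

## 2. The graphs and an idealised process

### 2.1. Construction

Let $\theta\in(0,10^{-3})$ be the absolute constant of Lemma 11, whose proof does not involve the bath defined below. Let $\alpha=\alpha(p)>0$ be small enough for Lemmas 10 and 13. Set
$$K=\lceil e^L\rceil,\quad D=L^{10},\quad m=\lfloor\alpha L^{49}\rfloor,\quad\ell=L^{-5},\quad s=\theta L/10,\quad N=\lfloor e^{s/100}\rfloor.$$
To *link* two vertices $k$ times means to add $k$ new vertices, called *links*, each adjacent to exactly those two. The graph $G_L$ has five parts.

1. **Hubs.** There are $m$ *sources*, denoted $i$, and $D$ *clocks*, denoted $j$. Each of these *hubs* has $K^7$ pendant leaves.
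2. **Relays.** Each clock $j$ has a set $W_j$ of $K$ *relays*. Each relay is linked to $j$ exactly $K^5$ times.
3. **Filters.** For each clock $j$ and each multiple $k$ of $\lfloor K^{0.9}\rfloor$ in $[K/2,K]$, there is a clique of size $k+1$. Each of its vertices is adjacent to all of $W_j$.
4. **Probes.** For each clock $j$, and each $h$ which is a source or $j$ itself, there are $\lceil K^{2.5}\rceil$ *probes of type* $(h,j)$. A probe is an edge $xy$, where $y$ has degree one and $x$ is also adjacent to $h$ and to all of $W_j$.
5. **Bath.** The *core* is a clique of size $N$. Each core vertex is linked to each source $\lfloor N^{3/4}\rfloor$ times. The *bath* consists of the core and these links.

The graph is simple and connected, and $\log n\sim7L$. Let $\gamma=N^{-1/4+o(1)}$ be the proportion of links among the neighbours of a core vertex. Define
$$t_*=p^{-1}\log(1/\gamma)\sim\frac{\theta L}{4000p},\qquad t_1=t_*+\frac s2,\qquad t_2=t_*+\frac{9s}{10}.$$
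We choose $p_0\le10^{-3}$ so that $p\le p_0$ implies $t_*\ge(C_0+40)L$ for large $L$. Here $C_0$ is the absolute constant of Section 5.1.

**Proposition 4.** $\liminf\|Q_{t_2}(\mathbf 1,\cdot)-Q_{t_2}(-\mathbf 1,\cdot)\|\ge4/5$.

**Proposition 5.** $\limsup\max_{\xi,\xi'}\|Q_{t_1}(\xi,\cdot)-Q_{t_1}(\xi',\cdot)\|<1$.

*Proof of Theorem 1.* By symmetry and Proposition 4, $d_{\mathbf 1}(t_2)\ge2/5-o(1)$. By Proposition 5, $d(t_1)$ is eventually bounded away from 1. Both distances are non-increasing in time, and $t_1/\log n$ and $t_2/\log n$ have distinct positive limits. ∎

### 2.2. The idealised process

Fix an initial state and a horizon $T\in[40L,L^2]$. The *idealised process* differs from the true one in two ways. First, a relay copies only from its links. Second, a hub $h$ updated at time $t$ takes an opinion with mean $qa_h(t)$, where
$$\dot a_h=-a_h+q\,\xi_t(h)$$
and $a_h(0)$ is the initial average of its leaves.

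**Lemma 6.** *The true and idealised processes can be coupled to agree on $[0,T]$ w.h.p.*

*Proof.* In the idealised process, the leaves of $h$ are independent given the trajectory of $h$, and their average has conditional mean $a_h(t)$. Only a proportion $O(1/K)$ of the neighbours of $h$ are not leaves. So the average opinion of its neighbours differs from $a_h(t)$ by $O(1/K)$ in expected absolute value. For each of the $DK$ relays, a proportion at most $K^{-2}$ of its neighbours are not links. Coupling every update optimally, the probability of a disagreement is $O(T(m+D)/K)$. ∎

From now on we use the idealised process unless stated otherwise. Its hubs evolve independently, without input from the other vertices. Hub $h$ flips at rate
$$\tfrac12\big(1-q\,\xi_t(h)a_h(t)\big)\in[p/2,1].$$
Thus the flip times of the hubs can be realised as subsets of independent Poisson processes of rate 1. We also use the following property.

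**(H)** *Suppose a hub flips at most $2T$ times. Moving at most six flip times by at most $100\ell$ each, without changing the order of the flips, multiplies the density of the trajectory by $1+o(1)$.*

Indeed, the density is the product of the rates just before the flips, times the exponential of minus the integrated rate. The move changes $\xi_t(h)$ on a set of measure $O(\ell)$, and changes the Lipschitz function $a_h$ by $O(\ell)$ uniformly. So the log-density changes by $O(\ell T)=o(1)$.

## 3. Basic properties of the idealised process

We index the past by the *age* $r=T-t$. The *history* is $c=(c_h)$, where $c_h(r)=\xi_{T-r}(h)$ for $r\le T$ and $c_h(r)=0$ for $r>T$. Define $\bar w_j(r)$ similarly from the average opinion of $W_j$. Write $\partial=d/dr$, $\beta=q/\sqrt2$, and
$$R_\lambda g(r)=\int_r^\infty e^{-\lambda(r'-r)}g(r')\,dr',\qquad R_\lambda^*g(r)=\int_0^re^{-\lambda(r-r')}g(r')\,dr'.$$
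Note that $1-\beta>1/4$.

### 3.1. Leaves, relays and filters

Given $c$, the leaves of $h$ are independent at time $T$. A leaf $x$ has mean $q\hat c_h(1)+e^{-T}\xi_0(x)$.

Given $c$, the relays are also independent. The mean $w$ of a relay and the average mean $z$ of its links satisfy $\dot w=-w+qz$ and $\dot z=-z+\frac q2(w+\xi_t(j))$. Up to an error $O(e^{-(T-r)/4})$, its mean at age $r$ is therefore
$$w_j=\tfrac{q^2}2R_{1-\beta}R_{1+\beta}c_j.$$
The conditional variance of $\bar w_j(r)$ is at most $1/K$. By Markov's inequality, w.h.p. given any $c$,
$$\int_0^\infty e^{-r/4}|\bar w_j-w_j|\,dr\le K^{-0.45}\quad\text{for all }j.\tag{2}$$

The average $A_{j,k}$ of a filter has drift $-\lambda_kA_{j,k}+(\lambda_k-p)\bar w_j$, where $\lambda_k=1-qk/(k+K)\ge1/2$. Its martingale part has variance rate $O(1/K)$. Hence, given the trajectories of hubs and relays, at time $T$ it has
$$\text{mean }(\lambda_k-p)\int_0^\infty e^{-\lambda_kr}\bar w_j\,dr+O(K^{-10})\quad\text{and variance }O(1/K).\tag{3}$$

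### 3.2. Probes

Let $\eta=1/(K+2)$, and define the bilinear form
$$\mathcal B(g,\chi)=\int_0^\infty e^{-2r}\,(R_1g)\,(R_1R_{1-\beta}R_{1+\beta}\chi)\,dr.$$

**Lemma 7.** *Given the trajectories of hubs and relays, the probes are independent. Suppose that (2) holds. Consider two probes attached to $W_j$, with the same relay trajectories, whose hub histories differ by $g$. At time $T$, the differences between their means at $x$, their means at $y$, and their covariances are respectively*
$$q\eta\,\hat g(1),\qquad q^2\eta\int_0^\infty re^{-r}g\,dr,\qquad-q^5\eta\,\mathcal B(g,c_j),$$
*each up to an error $O(K^{-1.45})$.*

*Proof.* Independence holds because probes do not influence hubs or relays. In forward time, the means $X,Y$ and the covariance $\Sigma$ satisfy
$$\dot X=-X+q\big((1-2\eta)\bar w_j+\eta c_h+\eta Y\big),\qquad\dot Y=-Y+qX,$$
$$\dot\Sigma=-2\Sigma+q(1-X^2)+q\eta(1-Y^2).$$
The initial data contribute $O(K^{-10})$ at time $T$, so we may set them to zero. Then $X=qR_1\bar w_j+O(\eta)$. The differences in $X$ and $Y$ are $q\eta R_1g+O(\eta^2)$ and $q^2\eta R_1^2g+O(\eta^2)$. So the final difference in $\Sigma$ is
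$$-2q^3\eta\int_0^\infty e^{-2r}(R_1g)(R_1\bar w_j)\,dr+O(\eta^2).$$
Now replace $\bar w_j$ by $w_j$ using (2). ∎

For bounded, piecewise constant $g$, define $f_g$ by $f_g(0)=0$ and
$$f_g'=R^*_{1+\beta}R^*_{1-\beta}R_1^*(e^{-2r}R_1g).$$
Fubini's theorem and the decay of the kernels give
$$\mathcal B(g,\chi)=\int_0^\infty f_g'\chi\,dr,\qquad|f_g'(r)|\le C\|g\|_\infty e^{-r/4},\qquad\int_0^\infty|f_g'|\,dr\le C\int_0^\infty e^{-r}|g|\,dr.\tag{4}$$
Let $\mathcal A=\partial(\partial+1)^2(\partial+1-\beta)(\partial+1+\beta)$. Since $(\partial+1)(e^{-2r}R_1g)=-e^{-2r}g$, the function $f_g$ is $C^4$ and satisfies
$$\mathcal Af_g=-e^{-2r}g,\qquad f_g(0)=\dots=f_g'''(0)=0,\qquad f_g^{(4)}(0)=\hat g(1).\tag{5}$$
The five visible functionals mentioned in Section 1.3 correspond to the space
$$\mathcal E=\operatorname{span}\{e^{-r},\ re^{-r},\ e^{-(1-\beta)r},\ e^{-(1+\beta)r},\ e^{-2r}\}.$$

**Lemma 8** (Invisible changes). *Suppose that $g$ is supported in a bounded interval $J$ on which $c_j$ is constant, and that $\int\psi g=0$ for all $\psi\in\mathcal E$. Then $\mathcal B(g,c_j)=0$.*

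*Proof.* All initial values in (5) vanish. So $f_g(r)=-\int_0^rG(r-r')e^{-2r'}g(r')\,dr'$, where $G\in\ker\mathcal A$ is the fundamental solution. The function $r'\mapsto G(r-r')e^{-2r'}$ belongs to $\mathcal E$. Hence $f_g$ vanishes on both sides of $J$, and $\mathcal B(g,c_j)=\pm\int_Jf_g'=0$. ∎

### 3.3. The bath

Let $u$, $z$ and $\bar c$ be the average opinions of the core, of its links, and of the sources. The drift of $(u,z)$ is
$$\big(-(p+q\gamma)u+q\gamma z,\ \ -z+\tfrac q2(u+\bar c)\big).\tag{6}$$
The homogeneous system is a contraction in the maximum norm. One of its eigenvalues is $-p'$, with $p\le p'\le p+\gamma$, and the other is at most $-1$. The slow coordinate is $U=u+\kappa z$, where $\kappa=q\gamma/(1-p')\asymp\gamma$. The martingale part of $U$ has variance rate $O(1/N)$, so
$$\mathbb E(U_T\mid c)=e^{-p'T}U_0+\frac{\kappa q}{2m}\sum_i\hat c_i(p'),\qquad\operatorname{Var}(U_T\mid c)\le CT/N.\tag{7}$$

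## 4. Recovering the history – proof of Proposition 4

Here $T=t_2$, and we set $\delta=e^{-\theta L}$.

### 4.1. Compatible and good histories

For a configuration $\xi$, let $\Sigma_{h,j}(\xi)$ be the empirical covariance of $(\xi(x),\xi(y))$ over the probes of type $(h,j)$. Call a history $c$ *compatible* with $\xi$ if, for all $i,j,k$:

- **(C1)** the average of the leaves of $i$ is within $K^{-1}$ of $q\hat c_i(1)$;
- **(C2)** $|A_{j,k}(\xi)-(\lambda_k-p)\hat w_j(\lambda_k)|\le K^{-0.1}$;
- **(C3)** $|\Sigma_{i,j}(\xi)-\Sigma_{j,j}(\xi)+q^5\eta\,\mathcal B(c_i-c_j,c_j)|\le K^{-1.1}$.

**Lemma 9.** *W.h.p. the actual history is compatible with $\xi_T$.*

*Proof.* Combine (2), (3) and Lemma 7 with Chebyshev's inequality. The leaf averages have conditional variance at most $K^{-7}$, and the probe averages at most $K^{-2.5}$. There are $L^{O(1)}$ such averages. Each of the $O(DK^{0.1})$ filters fails with conditional probability $O(K^{-0.8})$. ∎

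A *window* is an interval $[50k\ell,(50k+100)\ell]\subseteq[0,L]$ with $k$ an integer. The *zone* $Z_i$ of a source consists of the ages in $[0,L]$ within $25\ell$ of $0$, of $L$, or of a jump of $c_i$. A *tick for $i$* is a jump in $[0,L]$ of a clock that has no other jump in $Z_i$. Let $\mathcal K$ be the set of $\{0,\pm2\}$-valued functions that vanish beyond $L$ and have at most $7L$ jumps.

Call a history *good* if it has the following properties, where jumps are counted in $[0,L]$.

- **(G1)** Each hub has at most $2x+\sqrt L$ jumps in every interval of length $x$. Each source has at most 11 jumps in every interval of length $100\ell$.
- **(G2)** Any two clock jumps, of the same clock or not, are at least $L^{-22}$ apart.
- **(G3)** For each source $i$, some clock has no jump in $Z_i$. Moreover, if six consecutive jumps of $c_i$ span an interval of length at most $25\ell$, that interval contains at least 120 ticks for $i$.
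- **(G4)** Let $g\in\mathcal K$ satisfy $\max_j|\mathcal B(g,c_j)|\le\delta$. Then for each window $J$ there is a number $v_J$ such that $|f_g-v_J|\le2\delta$ on $J$, except on a set of measure at most $\ell/2$.

**Lemma 10.** *If $\alpha$ is small enough, the history is good with probability at least $9/10-o(1)$.*

*Proof.* We compare with Poisson processes. The first part of (G1) fails with probability at most $L^{O(1)}e^{-\sqrt L/C}$, and the second with probability $O(mL\ell^{11})=o(1)$. Property (G2) fails with probability $O(D^2L^{-21})=o(1)$.

For (G3), condition on a $c_i$ satisfying (G1), so that $|Z_i|=O(L^{-4})$. The first part fails with probability at most $2^{-D}$. Let $I\subseteq[0,L]$ have length $x\le25\ell$. Independently of the others, each clock has a tick in $I$ with probability at least
$$1-e^{-px/2}-x|Z_i|\ge px/4.$$
So $I$ has fewer than 120 ticks with probability at most $Ce^{-pDx/8}$. Summing over sources and sextuples of jumps bounds the probability of failure by
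$$o(1)+CmL\int_0^\infty x^4e^{-pDx/8}\,dx\le o(1)+C\alpha,$$
where $C$ does not depend on $\alpha$.

For (G4), fix $g\in\mathcal K$ and a window $J$ such that
$$|\{r\in J:|f_g(r)-v|>\delta\}|\ge\ell/2\quad\text{for every }v\in\mathbb R.\tag{8}$$
With probability at least $\ell/C$, a given clock has exactly one jump $\rho$ in $J$ and at most $2T$ jumps in total. Condition on this event and on all its other jumps. By (H), the density of $\rho$ on $J$ is at least $1/(200\ell)$. By (4), $\mathcal B(g,c_j)$ equals a constant plus or minus $2f_g(\rho)$. So $|\mathcal B(g,c_j)|>2\delta$ with conditional probability at least $1/400$. The probability that this holds for no clock is at most $e^{-D\ell/C}=e^{-L^5/C}$.

Take a union bound over the windows and over the $e^{O(L^2)}$ functions in $\mathcal K$ whose jumps are at multiples of $K^{-2}$. By (4), rounding the jumps of a general $g\in\mathcal K$ changes $f_g$ and $\mathcal B(g,c_j)$ by $O(LK^{-2})=o(\delta)$. If the conclusion of (G4) fails for $g$, then its rounding satisfies (8). Hence some clock has $|\mathcal B(g,c_j)|>\delta$. ∎

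### 4.2. Recovering the clocks

The next two proofs test a difference of histories against a function with the same sign pattern. This device is classical in moment problems [6].

**Lemma 11.** *There is an absolute constant $\theta\in(0,10^{-3})$ with the following property. If $c$ satisfies (G1) and (G2), and both $c$ and $\tilde c$ satisfy (C2) for the same configuration, then*
$$\max_j\int_0^\infty e^{-r/4}|c_j-\tilde c_j|\,dr=o(e^{-\theta L}).$$

*Proof.* Let $\phi$ be the Laplace transform of $w_j-\tilde w_j$. It is holomorphic and bounded by 8 on $\{\operatorname{Re}\lambda>1/4\}$. The numbers $\lambda_k$ are $O(K^{-0.1})$-dense in $[0.55,0.65]$, so $|\phi|\le CK^{-0.1}$ on this interval. By Theorem 16, $|\phi|\le Ce^{-\theta_0L}$ on $[20,23]$ for an absolute $\theta_0\in(0,1)$. Put $S=\theta_0L/24$.

Let $\tau_1,\dots,\tau_k$ be the jumps of $c_j$ in $[0,S]$. By (G1), $k+2\le3S$. Define
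$$\Pi(r)=\pm e^{-20r}(1-e^{-r/S})^2\prod_{l=1}^k(e^{-r/S}-e^{-\tau_l/S}),$$
with the sign chosen so that $\Pi c_j\ge0$ on $[0,S]$. This is a combination of exponentials $e^{-\lambda r}$ with $\lambda\in[20,23]$, and its coefficients have total modulus at most $e^{3S}$. Since $\Pi(0)=\Pi'(0)=0$, integration by parts gives
$$\frac{q^2}2\int_0^\infty\Pi\,(c_j-\tilde c_j)=\int_0^\infty(w_j-\tilde w_j)\,\big((1+\partial)^2-\beta^2\big)\Pi=O(e^{-21S}).$$
We have $|\Pi(r)|\le e^{-20r}$, and $c_j-\tilde c_j$ is zero or has the sign of $c_j$. Therefore
$$\int_0^S|\Pi|\,|c_j-\tilde c_j|\le Ce^{-20S}.\tag{9}$$

Let $r\le S/20$ be at distance at least $e^{-S}$ from $0$ and from every $\tau_l$. Let $x_1\le\dots\le x_k$ be its distances to the $\tau_l$. The corresponding factors of $\Pi(r)$ have modulus at least $x_l/(eS)$. By (G2), $x_l\ge L^{-22}/2$ for $l\ge2$. So the first $\lceil\sqrt L\rceil$ factors have product at least $e^{-S-o(S)}$. By (G1), $x_l\ge(l-\sqrt L)/4$. So if $k'$ factors remain, their product is at least $k'!/(4eS)^{k'}\ge e^{-4eS}$. Including the first two factors of $\Pi$, we obtain $|\Pi(r)|\ge e^{-16S}$.

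By (9), $\int_0^{S/20}|c_j-\tilde c_j|\le CSe^{-S}$. Ages beyond $S/20$ contribute $O(e^{-S/80})$ to the integral in the statement. We may take $\theta=\theta_0/2000$. ∎

### 4.3. Recovering the sources

**Lemma 12.** *If two good histories $c,\tilde c$ are compatible with the same configuration and $L$ is large, then $\int_0^s|c_i-\tilde c_i|\le e^{-s}$ for every source $i$.*

*Proof.* Let $g=(c_i-\tilde c_i)\mathbf 1_{[0,L]}\in\mathcal K$ and $f=f_g$. By (C3),
$$\mathcal B(c_i-\tilde c_i,c_j)=\mathcal B(c_j-\tilde c_j,c_j)-\mathcal B(\tilde c_i-\tilde c_j,c_j-\tilde c_j)+O(K^{-0.1}).$$
Lemma 11 and (4) now give $|\mathcal B(g,c_j)|\le\delta$ for all $j$. By symmetry the same holds with $\tilde c_j$.

Call a quantity *negligible* if it is at most $L^{O(1)}\delta$ in modulus. By (C1) and (5), $f$ and its first four derivatives are negligible at 0. The jumps of $c_i$ and $\tilde c_i$ divide $[0,L]$ into closed intervals, which we call *gaps*. Inside each gap, $(\partial+2)\mathcal Af=0$. This equation has order six and is also solved by constants.

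*Step 1: long gaps.* Consecutive windows overlap in length $50\ell$. So the numbers $v_J$ in (G4) differ by at most $4\delta$ between consecutive windows. They are therefore all negligibly close to one number $v$.

An interval of length $\ell$ inside a gap lies in some window. On half of this interval $f-v$ is negligible, and we can choose six points there at mutual distance at least $\ell/30$. By Lemma 15, $f-v$ and its first five derivatives are negligible inside every gap of length at least $\ell$.

*Step 2: outside the zone.* Let $r\in[0,L]\setminus Z_i$. By (G1) there are points $r_-<r<r_+$, within $25\ell$ of $r$, inside gaps of length at least $\ell$. Since $c_i$ is constant on $[r_-,r_+]$, the function $g$ has one sign there. Thus
$$\int_{r_-}^{r_+}e^{-2r'}|g(r')|\,dr'=\Big|\int_{r_-}^{r_+}\mathcal A(f-v)\Big|.$$
Because $\mathcal A$ has a factor $\partial$, the right-hand side consists of boundary terms, and these are negligible by Step 1. Solving (5) from $r_-$ shows that $f(r)-v$ is negligible. By Step 1 and (4), so is $f(L)-v$.

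*Step 3: ticks.* Summing over the jumps $\rho$ of $c_j$ in $[0,L]$, we obtain from (4)
$$\mathcal B(g,c_j)=\pm v\pm(f(L)-v)+\sum_\rho\pm2(f(\rho)-v)+O(e^{-L/4}).$$
Taking a clock with no jump in $Z_i$ shows that $v$ is negligible. The same formula then shows that $f$ is negligible at every tick for $i$.

Call a gap *pinned* if $f$ and its first five derivatives are negligible inside it. Gaps of length at least $\ell$ are pinned. Suppose six consecutive jumps of $c_i$ span an interval of length at most $25\ell$. This interval consists of at most 21 gaps and contains at least 120 ticks, so one gap contains six ticks. That gap is pinned, by (G2) and Lemma 15. By symmetry the same is true for six consecutive jumps of $\tilde c_i$.

*Step 4: between pinned gaps.* Since $\delta=e^{-10s}$ and $g$ takes values in $\{0,\pm2\}$, equation (5) forces $g=0$ on every pinned gap meeting $[0,s+1]$.

Let $J$ be the closed interval between two consecutive pinned gaps, or between 0 and the first one. Suppose that $J$ has positive length and meets $[0,s]$. Its gaps are shorter than $\ell$, so $|J|\le25\ell$ by (G1). By Step 3, $J$ contains at most five jumps of $c_i$ and at most five of $\tilde c_i$. Each change of sign of $g$ uses two of these ten jumps, and the final return to zero uses another. So $g$ changes sign at most four times in $J$.

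Choose $r_1,\dots,r_4\in J$ so that $g(r)\prod_l(r-r_l)$ has one sign, placing unused points at an end of $J$. The formal adjoint $\mathcal A^*$ has a five-dimensional kernel. Choose a non-zero $\psi$ in it vanishing at $r_1,\dots,r_4$, with multiplicity, and normalise it so that $\max_J|\psi^{(4)}|=1$. By Rolle's theorem its derivatives of order below four are $O(\ell)$ on $J$. Hence $\psi^{(5)}=O(1)$, and $|\psi^{(4)}|\ge1/2$ throughout $J$.

The remainder formula for polynomial interpolation gives $\psi(r)=\frac1{24}\psi^{(4)}(\zeta_r)\prod_l(r-r_l)$ with $\zeta_r\in J$. Therefore
$$\int_Je^{-2r}|g|\prod_l|r-r_l|\,dr\le48\,\Big|\int_J\psi\,\mathcal Af\Big|.$$
After integration by parts, the right-hand side involves only $f,\dots,f^{(4)}$ at the ends of $J$. So it is negligible.

Let $\mu$ be the measure of $\{g\ne0\}\cap J$. Half of this set is at distance at least $\mu/16$ from all the $r_l$. Thus $\mu^5\le L^{O(1)}e^{2s}\delta=L^{O(1)}e^{-8s}$. Summing over the $O(L)$ intervals $J$ proves the lemma. ∎

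*Proof of Proposition 4.* Let $\mathcal S_\pm$ be the set of configurations $\xi$ that are compatible with some good history $c$ satisfying
$$\Big|U(\xi)\mp(1+\kappa)e^{-p'T}-\frac{\kappa q}{2m}\sum_i\hat c_i(p')\Big|\le N^{-0.4}.$$
By (7) and Lemmas 6, 9 and 10, $Q_T(\pm\mathbf 1,\mathcal S_\pm)\ge9/10-o(1)$. If some configuration belonged to both sets, Lemma 12 would give
$$e^{-p'T}\le N^{-0.4}+C\gamma e^{-ps}.$$
But $e^{-p'T}\sim\gamma e^{-0.9ps}$, which is at least $N^{-0.35}$ because $p\le10^{-3}$. So the two sets are disjoint for large $L$. ∎

## 5. Hiding the initial state – proof of Proposition 5

Here $T=40L$ and $t_0=t_1-T\ge C_0L$.

### 5.1. Reduction to the bath

Run two copies of the true process in the basic coupling up to time $t_0$. By (1), the probability that they disagree at some hub at some time in $[L,t_0]$ is at most $(m+D)(1+1/p)e^{-pL}=o(1)$.

From any vertex outside the bath, simple random walk reaches a hub within four steps with probability at least $1/5$. It cannot enter the bath before reaching a hub. So there is an absolute constant $C_0\ge1$ such that a dual walk started outside the bath survives and avoids the hubs for time $(C_0-1)L$ with probability $o(1/n)$. Hence w.h.p. the two copies agree outside the bath at time $t_0$. By (1) and Markov's inequality, w.h.p. they disagree on a proportion at most $Le^{-pt_0}$ of the core, and of its links.

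Fix two configurations $\xi,\xi'$ with these properties. By Lemma 6, it suffices to bound the distance between the idealised processes started from them, at time $T$, uniformly away from 1. Their histories have the same law, which we call $\mathsf H$. Set
$$\Delta=\frac{2m}{\kappa q}e^{-p'T}\big(U(\xi)-U(\xi')\big),\qquad\text{so that}\qquad|\Delta|\le L^{O(1)}e^{-ps/2}.$$

### 5.2. Moving six jumps

Cox, Peres and Steif [3] adjust one flip time of the centre of a star in order to match the number of leaves holding each opinion. We adjust six flip times subject to five constraints.

**Lemma 13.** *If $\alpha$ is small enough, there is a set $E$ of histories with $\liminf\mathsf H(E)>0$, and a map $\Theta$ on $E$, with the following properties.*

1. *The image of $\mathsf H|_E$ under $\Theta$ is at most $2\mathsf H$.*
2. *$\Theta c$ is obtained by adding a function $g$ to the history of one source. This function is supported in a subinterval of $[s/10,s/5]$ on which every clock is constant.*
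3. *$\int\psi g=0$ for all $\psi\in\mathcal E$, while $\hat g(p')=\Delta$ and $\int|g|\le e^{-ps/4}$.*

*Proof.* Place $\lfloor Ds/10\rfloor$ disjoint *slots* of length $1/D$ in $[s/10,s/5]$. A pair $(i,J)$ of a source and a slot is *crowded* if $c_i$ has at least six jumps in $J$. Divide each slot into 13 equal pieces. The pair is *usable* if no clock jumps in $J$ and $c_i$ has exactly six jumps in $J$, one in each even-numbered piece.

By the bounds on the flip rates, a pair is usable with probability at least $e^{-2}(p/(26D))^6$. Two distinct pairs are both crowded with probability at most $D^{-12}$. The number of pairs is asymptotic to $\alpha'D^6$, where $\alpha'=\alpha\theta/100$.

Let $E$ be the event that exactly one pair is crowded, that this pair is usable, and that no source jumps more than $2T$ times. Then
$$\mathsf H(E)\ge e^{-2}(p/26)^6\alpha'-\alpha'^2-o(1),$$
which is bounded away from zero if $\alpha$ is small.

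For $c\in E$, let $(i,J)$ be the usable pair, let $r_J=\inf J$, and let $\tau=(\tau_1,\dots,\tau_6)$ be the six jumps. Let $\psi_1,\dots,\psi_5$ be the given basis of $\mathcal E$, and let $\psi_6(r)=e^{-p'r}$. Define
$$\Phi_k(\tau)=\int_J\psi_k(r-r_J)\,c_i(r)\,dr,\qquad k=1,\dots,6.$$
The Jacobian matrix $\Phi'$ has entries $\pm2(-1)^l\psi_k(\tau_l-r_J)$. The $\psi_k$ form a basis of solutions of an equation of order six. Their Wronskian at 0 is bounded away from zero, because $p'$ is bounded away from the other exponents. By Lemma 15, $\|(\Phi')^{-1}\|\le CD^5$ as long as the $\tau_l$ are $1/(26D)$ apart.

Follow the vector field $(\Phi')^{-1}e_6$ for the signed time $e^{p'r_J}\Delta$, whose modulus is at most $L^{O(1)}e^{-0.3ps}$. The field and its derivative are bounded by $L^{O(1)}$. So this flow is injective, has Jacobian $1+o(1)$, and moves each jump by at most $L^{O(1)}e^{-0.3ps}$. It defines $\Theta$. Since $\mathcal E$ is invariant under translations, properties 2 and 3 hold.

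The pair $(i,J)$ is still the only crowded pair of $\Theta c$, so $\Theta$ is injective on $E$. Property 1 follows from (H) and a change of variables. ∎

### 5.3. Coupling the baths

In the next proof we force two copies together and pay for this by a change of measure, as in the asymptotic coupling method [5].

**Lemma 14.** *Uniformly in $c\in E$, the bath started from $\xi$ with history $c$ and the bath started from $\xi'$ with history $\Theta c$ have laws at time $T$ within total variation distance $o(1)$.*

*Proof.* Use the basic coupling until time $T'=T-s/20$. Let $(\mathsf u,\mathsf z)$ be the difference between the two values of $(u,z)$. By duality, the expected proportions of disagreeing core vertices and of disagreeing links are at all times at most
$$\sigma=Le^{-pt_0}+\int|g|\le e^{-L/C}.$$
An update changes $(\mathsf u,\mathsf z)$ by $O(1/N)$, and only if the updated or the copied vertex is in disagreement. So the martingale part of $(\mathsf u,\mathsf z)$ has variance $O(L\sigma/N)$.

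By the choice of $\Delta$, the mean of $\mathsf u+\kappa\mathsf z$ vanishes from time $T-s/10$ onwards. The other mode of (6) decays at rate at least 1, and $s/20\ge5\log N$. Hence at time $T'$,
$$\mathbb E(\mathsf u^2+\mathsf z^2)\le CL\sigma/N+CN^{-10}.\tag{10}$$

After $T'$ the two histories agree. A core vertex $x$ copies a link at rate $q\gamma$. At rate $1-q\gamma$ it takes a *fresh* opinion with mean $q(1-\gamma)u^{(x)}/(1-q\gamma)\in[-q,q]$, where $u^{(x)}$ is the average of the other core vertices.

From time $T'$, give both copies the same fresh opinions, and couple all other updates as before. Under a law $\mathbb P$, compute the mean of each fresh opinion from the first copy. Under a law $\mathbb P'$, compute it from the second. Then the first copy has its correct law under $\mathbb P$, and the second under $\mathbb P'$.

The drift of $(\mathsf u,\mathsf z)$ is now $(-\mathsf u+q\gamma\mathsf z,\,-\mathsf z+\frac q2\mathsf u)$. This system contracts the maximum norm at rate at least $1/2$. The expected proportions of disagreements solve the same system. So (10) persists up to time $T$. Moreover, the bath has at most $N^2$ vertices, so the copies differ at time $T$ with probability at most $N^2e^{-s/40}=o(1)$.

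Finally, the relative entropy of $\mathbb P$ with respect to $\mathbb P'$ is at most
$$CN\int_{T'}^T(\mathbb E\mathsf u^2+N^{-2})\,dt\le CL^2\sigma+CL/N=o(1).$$
Pinsker's inequality completes the proof. ∎

*Proof of Proposition 5.* Let $\mu_c$ and $\mu'_c$ be the laws at time $T$ given the history $c$, starting from $\xi$ and $\xi'$ respectively. We claim that $\|\mu_c-\mu'_{\Theta c}\|=o(1)$ uniformly in $c\in E$.

Given the history, the leaves of the hubs, the bath, and the remaining vertices form three independent groups. The final opinions of the hubs are unchanged by $\Theta$. Their leaves have the same law, because $\hat g(1)=0$. The bath is covered by Lemma 14.

The relays, their links and the filters depend only on the clocks, so we give them the same trajectories in both processes. W.h.p. these satisfy (2). Only $O(DK^{2.5})$ probes are attached to the modified source. By Lemmas 7 and 8, the probabilities of the four states of each such probe change by $O(K^{-1.45})$. These probabilities are bounded below, because both vertices may be re-randomised in the last unit of time. The total relative entropy of the probes is therefore $O(DK^{2.5}K^{-2.9})=o(1)$. This proves the claim.

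By Lemma 13, the two unconditional laws dominate $\frac12\int_E\mu_c\,d\mathsf H$ and $\frac12\int_E\mu'_{\Theta c}\,d\mathsf H$ respectively. Their distance is therefore at most $1-\mathsf H(E)/2+o(1)$. ∎

## 6. Small degree ratio – proof of Theorem 2

We return to a general $\mathrm{NVM}(V,P,p)$. Following Pedrotti and Salez [10], we control the window through variances under the evolving law. Our variance estimate is in the spirit of the revealment method of Schramm and Steif [15].

For probability measures $\mu,\nu$ and a function $F$, integration against $\mu\wedge\nu$ gives
$$(1-\|\mu-\nu\|)\,(\mu F-\nu F)^2\le2\operatorname{Var}_\mu F+2\operatorname{Var}_\nu F.\tag{11}$$
Let $\partial_xF$ be half the change in $F$ when the opinion of $x$ changes from $-1$ to $+1$. All flip rates are at most 1. So the quadratic variation of the martingale $Q_{t-r}F(\xi_r)$ gives, from any deterministic initial state,
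$$\operatorname{Var}F(\xi_t)\le4\,\mathbb E\int_0^t\sum_x(\partial_xQ_{t-r}F)^2(\xi_r)\,dr.\tag{12}$$

*The window.* Fix $t,s\ge0$ and an indicator function $f$. Let $I$ be the expected integral in (12) for $F=Q_sf$. For a re-randomisation $e=(x,r)$ with $r\le t$, let $\zeta_e$ be its coin and let $g_e=\partial_xQ_{t+s-r}f(\xi_{r-})$. Let $\chi_e$ indicate that some dual walk started at time $t+s$ is killed at $e$. Given the past up to time $r$, this has probability at most
$$e^{-ps}\sum_ye^{q(t+s-r)(P-\mathrm{Id})}(y,x)\le Me^{-ps}.$$

Set $Z=\sum_e\zeta_eg_e\chi_e$. Given everything except the coins, its terms are martingale differences. Hence $\mathbb EZ=0$ and $\mathbb EZ^2\le Me^{-ps}pI$. If $\chi_e=0$, then $\xi_{t+s}$ does not depend on $\zeta_e$. Therefore
$$\mathbb E[f(\xi_{t+s})Z]=\mathbb E\sum_ef(\xi_{t+s})\zeta_eg_e=\mathbb E\sum_eg_e^2=pI.$$
By the Cauchy–Schwarz inequality, $pI\le Me^{-ps}/4$. So $\operatorname{Var}Q_sf(\xi_t)\le Me^{-ps}/p$, and letting $t\to\infty$ gives the same bound under $\Gamma$. Applying (11) and maximising over $f$, we get
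$$(1-d_\xi(t))\,d_\xi(t+s)^2\le4Me^{-ps}/p.$$
This gives the first inequality of the theorem.

*The lower bound.* Let $B_r=e^{r(qP-\mathrm{Id})}$, so that $\mathbb E\xi_t=B_t\xi=:v$. On $\ell^2(\pi)$ we have $\|B_r\|\le e^{-pr}$ and $\|B_r^{-1}\|\le e^{2r}$. In particular $\|v\|_\pi\ge e^{-2t}$.

The function $F=\langle v,\cdot\rangle_\pi$ has mean $\|v\|_\pi^2$ at time $t$, and mean 0 under $\Gamma$. By (12) and $\max\pi\le M/n$, both variances are at most $2M\|v\|_\pi^2/(pn)$. Now (11) gives $1-d_\xi(t)\le8Me^{4t}/(pn)$, which is the second inequality. ∎

## Appendix

**Lemma 15** (Interpolation). *Let $y$ solve a monic, homogeneous linear differential equation of order six whose coefficients are constants of modulus at most $A$. Let $J$ be an interval that is sufficiently short in terms of $A$. Suppose that $|y|\le\varepsilon$ at six points of $J$ at mutual distance at least $\rho\le1$. Then $|y^{(k)}|\le C\varepsilon\rho^{-5}$ on $J$ for $0\le k\le5$.*

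*Proof.* By the mean value theorem for divided differences, each $|y^{(k)}|$ with $k\le5$ is at most $C\varepsilon\rho^{-5}$ somewhere in $J$. Let $Y=\max_{k\le5}\sup_J|y^{(k)}|$. The equation gives $|y^{(6)}|\le6AY$. Hence $Y\le C\varepsilon\rho^{-5}+(1+6A)|J|Y$, and the claim follows. ∎

**Theorem 16** (Two-constants theorem; see [13, Section 4.3]). *Let $\Omega\subset\mathbb C$ be an open half-plane, and let $I,I'\subset\Omega$ be compact segments of positive length. There is $\omega\in(0,1]$ such that every holomorphic $\phi$ with $|\phi|\le1$ on $\Omega$ satisfies $\max_{I'}|\phi|\le(\max_I|\phi|)^\omega$.*
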